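\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\let\div\relax\DeclareMathOperator{\div}{div}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{From $\infty$-harmonic functions to the inverse mean curvature flow by comparison with cones and circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $u$ be an $\infty$-harmonic function without critical points in a planar domain, and suppose that $|\nabla u|$ is monotone, in a consistent direction, along the level sets of $u$. A theorem of Moser says that $w = -\log|\nabla u|$ belongs to $W^{1,q}_\loc$ for all $q < \infty$ and is a weak solution of the inverse mean curvature flow.

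We give a short proof, which also covers $q = \infty$. It uses no approximating equation and no elliptic regularity theory. Comparison of $u$ with cones determines the direction of the derivative of $w$, and comparison of $w$ with expanding circles bounds its size.
\end{abstract}

\section{Introduction}

Throughout this paper, $\Omega$ is an open subset of $\R^2$. We are concerned with \emph{$\infty$-harmonic} functions $u \colon \Omega \to \R$, that is, with viscosity solutions of Aronsson's equation \cite{Aronsson:67, Aronsson:68}
\[
\Delta_\infty u = D^2 u(\nabla u, \nabla u) = 0.
\]
Savin \cite{Savin:05} proved that they are continuously differentiable. Xu \cite{Xu:26} has recently obtained $C^{1,1/3}$-regularity, which is optimal because of the solution $|x_1|^{4/3} - |x_2|^{4/3}$.

For a smooth solution, the equation says that $w = -\log|\nabla u|$ does not change along streamlines. Wherever $\nabla u$ and $\nabla w$ are non-zero, the vector $\nabla w/|\nabla w|$ therefore agrees up to sign with $e^w \nabla^\perp u$. (We write $\xi^\perp = (-\xi_2, \xi_1)$ and $\nabla^\perp u = (\nabla u)^\perp$.) As $\nabla^\perp u$ is divergence free, this gives
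\begin{equation} \label{eqn:imcf}
\div\left(\frac{\nabla w}{|\nabla w|}\right) = |\nabla w|,
\end{equation}
the level set equation for the inverse mean curvature flow. Moser \cite{Moser:22} found a condition under which the conclusion survives without smoothness. The next two definitions are his. The first is a variant of the notion of Huisken and Ilmanen \cite{Huisken-Ilmanen:01}.

\begin{definition} \label{def:imcf}
We say that $w \in W^{1,1}_\loc(\Omega)$ is a \emph{weak solution} of \eqref{eqn:imcf} if $\div F = |\nabla w|$ holds weakly for some measurable $F \colon \Omega \to \R^2$ that satisfies $|F| \le 1$ and $F \cdot \nabla w = |\nabla w|$ almost everywhere.
\end{definition}

\begin{definition} \label{def:orientation}
Suppose that $u \in C^1(\Omega)$ has no critical points, and let $G \subseteq \Omega$. A continuous function $\omega \colon G \to \{-1, 1\}$ is an \emph{orientation} of $u$ in $G$ if each $x \in G$ is the centre of an open disk $B_r(x)$ such that
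\[
\omega(x) |\nabla u(z)| \ge \omega(x) |\nabla u(y)|
\]
whenever $y, z \in B_r(x) \cap G$ satisfy $u(y) = u(z)$ and $(z - y) \cdot \nabla^\perp u(x) \ge 0$.
\end{definition}

Our aim is an elementary proof of the following statement. With $W^{1,q}_\loc$-regularity in place of Lipschitz continuity, it is the main theorem of \cite{Moser:22}.

\begin{theorem} \label{thm:imcf}
Suppose that $u \in C^1(\Omega)$ is $\infty$-harmonic, has no critical points, and has an orientation $\omega$ in $\Omega$. Then $|\nabla u|$ is locally Lipschitz continuous, and so it lies in $W^{1,q}_\loc(\Omega)$ for every $q \le \infty$. Moreover,
\begin{equation} \label{eqn:gradient}
|\nabla |\nabla u|| \frac{\nabla^\perp u}{|\nabla u|} = \omega \nabla |\nabla u| \quad \text{almost everywhere in $\Omega$},
\end{equation}
\begin{equation} \label{eqn:div}
\div\left(\frac{\nabla^\perp u}{|\nabla u|}\right) = -\omega \frac{|\nabla |\nabla u||}{|\nabla u|} \quad \text{weakly in $\Omega$},
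\end{equation}
and $w = -\log|\nabla u|$ is a weak solution of \eqref{eqn:imcf}.
\end{theorem}

Moser's second theorem extends the regularity to those parts of the boundary of an oriented region towards which $|\nabla u|$ increases. The same method gives this result, again including the exponent $q = \infty$.

\begin{theorem} \label{thm:regularity}
Suppose that $u \in C^1(\Omega)$ is $\infty$-harmonic, has no critical points, and has an orientation $\omega$ in $G \cup \Gamma$, where $G \subseteq \Omega$ is open and $\Gamma \subseteq \partial G \cap \Omega$. Assume that near each $x \in \Gamma$, the set $G$ coincides with
\[
\set{y \in \R^2}{\omega(x) y \cdot \nabla^\perp u(x) < f(y \cdot \nabla u(x))}
\]
for some Lipschitz function $f \colon \R \to \R$. Then $|\nabla u|$ is locally Lipschitz continuous on $G \cup \Gamma$. In particular, it lies in $W^{1,q}(U)$ for every $q \le \infty$ and every bounded open set $U \subseteq G$ with $\overline{U} \subseteq G \cup \Gamma$.
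\end{theorem}

The proof in \cite{Moser:22} approximates $u$ by $p$-harmonic functions $u_p$ and takes logarithms of the conjugate $p'$-harmonic functions. It requires gradient bounds from above and below that are uniform in $p$, the locally uniform convergence of $|\nabla u_p|$ (following Lindgren and Lindqvist \cite{Lindgren-Lindqvist:21}), estimates and convergence results for the approximate flow \cite{Moser:07, Moser:15}, and a delicate identification of the limit. Xu \cite{Xu:26} has developed this approximation into a structure theory that needs no orientation.

Two other results are close to Theorem \ref{thm:imcf}. Koch, Zhang, and Zhou \cite{Koch-Zhang-Zhou:19} showed, through uniform estimates for the equation $\Delta_\infty u + \epsilon \Delta u = 0$, that every planar $\infty$-harmonic function satisfies $|\nabla u| \in W^{1,2}_\loc$ and $\nabla u \cdot \nabla|\nabla u| = 0$. They also noted an equation of $1$-Laplace type in the smooth case. Chen and Lien \cite{Chen-Lien:26} proved, in every dimension, that locally bounded calibrated $\BV$-solutions of \eqref{eqn:imcf} are locally Lipschitz continuous. Their argument goes through $p$-harmonic functions and the gradient estimate of Kotschwar and Ni \cite{Kotschwar-Ni:09}. Thus the Lipschitz continuity in Theorem \ref{thm:imcf} can already be obtained by combining \cite{Moser:22} with \cite{Chen-Lien:26}. The contribution of this paper is the proof, which uses none of these results. Apart from the definition of viscosity solutions, it needs only basic facts about $\BV$-functions and winding numbers.

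There are two ideas. Put $F = -\omega \nabla^\perp u/|\nabla u|$. By hypothesis, $w$ is non-decreasing when we follow a level set of $u$ in the direction $F$. On the other hand, projecting a point onto a nearby level set cannot increase $w$. This is a form of the increasing slope estimate that comes from the comparison with cones of Crandall, Evans, and Gariepy \cite{Crandall-Evans-Gariepy:01, Crandall:08}. Together, the two facts make $w$ non-decreasing in \emph{every} direction that forms an acute angle with $F$. So the derivative of $w$ is a measure pointing along $F$, and only its size remains to be estimated.

For this purpose, we compare $w$ with the solutions $\log|x - z| + \mathrm{const}$ of \eqref{eqn:imcf}, which describe expanding circles. If the sublevel sets of $w$ did not satisfy a uniform interior disk condition, then we could trap a piece of one of them inside a closed curve, and the comparison rules this out. Once we have interior disks, we let them expand and read off the Lipschitz bound. Enclosing a component in order to contradict a comparison principle is the device that Savin \cite{Savin:05} applies to $u$ and affine functions. Our argument is also modelled on the counting of intersections for parabolic equations \cite{Angenent:88}, which Xu \cite{Xu:26} uses for the support functions of the streamlines.

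In Section \ref{sct:reduction} we reduce Theorem \ref{thm:imcf} to a local estimate, which is proved in Sections \ref{sct:circles} and \ref{sct:proof_local}. Section \ref{sct:boundary} contains the additional argument for Theorem \ref{thm:regularity} and is not needed for the main theorem.

\section{Reduction to a local estimate} \label{sct:reduction}

Let $V \subseteq \R^2$ be open. For $w \in \BV_\loc(V)$, we denote the distributional gradient by $Dw$ and its total variation measure by $|Dw|$; see \cite{Ambrosio-Fusco-Pallara:00}. We write $e_1 = (1, 0)$. Until the regularity of $w$ is known, we work with the following version of Definition \ref{def:imcf}.

\begin{definition} \label{def:calibration}
A continuous vector field $F \colon V \to \R^2$ \emph{calibrates} a function $w \in C^0(V) \cap \BV_\loc(V)$ if
\[
|F| \le 1, \qquad Dw = F|Dw|, \qquad \text{and} \qquad \div(e^{-w} F) = 0 \quad \text{weakly}.
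\]
\end{definition}

The second condition implies that $|F| = 1$ almost everywhere with respect to $|Dw|$. Here is the estimate that we need.

\begin{proposition} \label{prp:local}
Suppose that $F$ calibrates $w$ in $B_{4r}(x)$. If $F$ is everywhere non-zero and forms an angle of less than $\frac{\pi}{12}$ with $e_1$, then
\[
w(y) \le w(x) + \frac{|y - x|}{r} \quad \text{for all $y \in B_r(x)$}.
\]
Consequently, a function calibrated by a nowhere vanishing vector field in an open set is locally Lipschitz continuous.
\end{proposition}

We postpone its proof and explain first why it applies to $-\log|\nabla u|$. The $\infty$-Laplace equation enters only through the following lemma. The argument is standard \cite{Crandall-Evans-Gariepy:01, Crandall:08}.

\begin{lemma} \label{lem:cones}
Let $u \in C^1(\Omega)$ be $\infty$-harmonic. Suppose that $y'$ is a point of the level set $\{u = c\}$ nearest to $y$, and that the closed disk with centre $y$ and radius $s = |y' - y|$ lies in $\Omega$. Then
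\[
(y' - y) \cdot \nabla^\perp u(y') = 0 \qquad \text{and} \qquad |\nabla u(y')| \ge |\nabla u(y)|.
\]
\end{lemma}

\begin{proof}
We may assume that $s > 0$ and, changing signs if necessary, that $u < c$ in $B_s(y)$. Then $y'$ maximises $u$ on $\partial B_s(y)$, which gives the first statement.

For $0 < \beta \le 1$, let $\psi_\beta(x) = u(y) + (c - u(y)) (|x - y|/s)^\beta$. If $\beta < 1$, then $\Delta_\infty \psi_\beta < 0$ away from $y$, so $u - \psi_\beta$ has no local maximum in $B_s(y) \setminus \{y\}$. Hence $u \le \psi_\beta$ in $\overline{B_s(y)}$, and in the limit $u \le \psi_1$. Equality holds at $y$ and at $y'$. Taking one-sided derivatives at these points, we obtain $|\nabla u(y)| \le (c - u(y))/s \le |\nabla u(y')|$.
\end{proof}

\begin{lemma} \label{lem:monotone}
Let $w \in C^0(V)$ and let $F$ be a continuous unit vector field on $V$. Suppose that for all $x \in V$ and $\xi \in \R^2$ with $\xi \cdot F(x) > 0$,
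\begin{equation} \label{eqn:monotone}
w(x + s\xi) \ge w(x) \quad \text{for all sufficiently small $s > 0$}.
\end{equation}
Then $w \in \BV_\loc(V)$ and $Dw = F|Dw|$.
\end{lemma}

\begin{proof}
As $w$ is continuous, \eqref{eqn:monotone} makes it non-decreasing along every segment of direction $\xi$ in the open set $\{\xi \cdot F > 0\}$. There, $\xi \cdot Dw$ is a non-negative distribution and hence a Radon measure. Two independent directions are available near each point, so $w \in \BV_\loc(V)$. Write $Dw = \sigma|Dw|$ with $|\sigma| = 1$. At $|Dw|$-almost every point, $\xi \cdot \sigma \ge 0$ for all $\xi \in \Q^2$ with $\xi \cdot F > 0$. This forces $\sigma = F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imcf}]
Set
\begin{equation} \label{eqn:wF}
w = -\log|\nabla u| \qquad \text{and} \qquad F = -\omega \frac{\nabla^\perp u}{|\nabla u|}.
\end{equation}
Since $\omega$ is locally constant, $e^{-w} F = -\omega \nabla^\perp u$ is weakly divergence free. For either sign of $\omega(x)$, Definition \ref{def:orientation} says that for $y$ and $z$ near $x$,
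\begin{equation} \label{eqn:orientation}
u(y) = u(z) \ \text{ and } \ (z - y) \cdot F(x) \ge 0 \quad \Longrightarrow \quad w(y) \le w(z).
\end{equation}

Let $\xi \cdot F(x) > 0$. For small $s > 0$, put $y = x + s\xi$ and let $y'$ be a point of $\{u = u(x)\}$ nearest to $y$. Then $|y' - y| \le s|\xi|$. By Lemma \ref{lem:cones}, we have $w(y') \le w(y)$ and
\[
(y' - x) \cdot F(x) = s\xi \cdot F(x) + (y' - y) \cdot (F(x) - F(y')) = s\xi \cdot F(x) + o(s).
\]
This is positive for small $s$, and then \eqref{eqn:orientation} gives $w(x) \le w(y') \le w(y)$. Thus \eqref{eqn:monotone} holds, and Lemma \ref{lem:monotone} shows that $F$ calibrates $w$.

By Proposition \ref{prp:local}, the functions $w$ and $|\nabla u| = e^{-w}$ are locally Lipschitz continuous. The identity $Dw = F|Dw|$ now reads $\nabla w = |\nabla w| F$ almost everywhere, which is \eqref{eqn:gradient}. Testing $\div(e^{-w} F) = 0$ with $\eta e^w$ for $\eta \in C_0^\infty(\Omega)$, we find that
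\[
\div F = F \cdot \nabla w = |\nabla w|
\]
weakly. This is \eqref{eqn:div}, and $F$ has all the properties required in Definition \ref{def:imcf}.
\end{proof}

\section{A comparison with expanding circles} \label{sct:circles}

We use two rules of calculus for a function $h \in C^0(V) \cap \BV_\loc(V)$. First, if $h$ has compact support in $V$ and $X$ is a continuous, weakly divergence free vector field, then $\int X \cdot Dh = 0$, as we see by mollifying $h$. Second, let $A$ be a union of components of $\{h > 0\}$, with characteristic function $\chi_A$. Then
\begin{equation} \label{eqn:chain}
D(\chi_A \phi(h)) = \chi_A \phi'(h) Dh \quad \text{for all $\phi \in C^1(\R)$ with $\phi(0) = 0$}.
\end{equation}
Indeed, if $\phi$ vanishes near $0$, then $\phi(h)$ vanishes near $V \cap \partial A$, and \eqref{eqn:chain} is the ordinary chain rule. The general case follows by cutting off $\phi'$ near $0$ and using dominated convergence.

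One consequence of \eqref{eqn:chain} is that $D\min\{w, t\} = \chi_{\{w < t\}} Dw$ for $t \in \R$. So if $F$ calibrates $w$, then $\min\{w, t\}$ is calibrated by a positive multiple of $F$, namely by $e^{\min\{w, t\} - w} F$.

Given $z \in \R^2$, $r > 0$, and $t \in \R$, consider
\begin{equation} \label{eqn:circles}
\ell(y) = t + \log\frac{|y - z|}{r},
\end{equation}
with $\ell(z) = -\infty$. In $\R^2 \setminus \{z\}$, this function is calibrated by $\nu(y) = (y - z)/|y - z|$.

The following lemma is a version of the comparison principle of Huisken and Ilmanen \cite[Theorem 2.2]{Huisken-Ilmanen:01}. Pairs of test functions similar to ours are used by Chen and Lien \cite{Chen-Lien:26}, following Maz\'on and Segura de Le\'on \cite{Mazon-Segura:13}.

\begin{lemma} \label{lem:circles}
Suppose that $F$ calibrates $w$ in $V$ and that $F \cdot e_1 > 0$. Let $\overline{B_r(z)} \subseteq V$ and $t \in \R$, and let $\ell$ be given by \eqref{eqn:circles}. Then
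\begin{enumerate}
\item \label{itm:inner} the set $P = \set{y \in V}{\ell(y) < \min\{w(y), t\}}$ is connected, and
\item \label{itm:outer} no component of $Q = \set{y \in V}{w(y) < \min\{\ell(y), t\}}$ is precompact in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $P$ and $Q$ are open and disjoint, and $z \in P \subseteq B_r(z)$. If either statement is false, then $\{w_1 < w_2\}$ has a component $A \Subset V \setminus \{z\}$, where
\[
(w_1, w_2) = (\ell, \min\{w, t\}) \qquad \text{or} \qquad (w_1, w_2) = (w, \min\{\ell, t\}).
\]
In both cases, $w_1$ and $w_2$ are calibrated in $V \setminus \{z\}$ by vector fields $F_1$ and $F_2$, of which one is a positive multiple of $\nu$ and the other a positive multiple of $F$.

Let $h = w_2 - w_1$ and $\mu_i = |Dw_i|$, so that $Dh = F_2 \mu_2 - F_1 \mu_1$. We test $\div(e^{-w_2} F_2) = 0$ with $\chi_A (e^h - 1)$ and $\div(e^{-w_1} F_1) = 0$ with $\chi_A h$, and we subtract. The result is
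\[
0 = \int_A e^{-w_1} (F_2 - F_1) \cdot Dh = \int_A e^{-w_1} (1 - F_1 \cdot F_2) \, d(\mu_1 + \mu_2).
\]
Since $|F_i| \le 1$, we conclude that $F_1 = F_2 = \nu$, and hence also $\nu \cdot e_1 > 0$, at $(\mu_1 + \mu_2)$-almost every point of $A$.

Extend $\zeta = \chi_A h$ by $0$ to a continuous function on $\R^2$ with compact support. Its derivative $D\zeta = \chi_A \nu (\mu_2 - \mu_1)$ has no angular component, so $\zeta$ is constant on every circle about $z$. Furthermore, $D\zeta$ vanishes in the half-plane $\{\nu \cdot e_1 < 0\}$, so $\zeta = 0$ there. Hence $\zeta = 0$ everywhere, although $\zeta > 0$ in $A$. This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prp:local}} \label{sct:proof_local}

Let $V = B_{4r}(x)$ and $n_\alpha = (\cos\alpha, \sin\alpha)$. For $|\alpha| \le \frac{5\pi}{12}$, we have $n_\alpha \cdot Dw = (n_\alpha \cdot F)|Dw| \ge 0$. Thus
\begin{equation} \label{eqn:cone}
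\text{$w$ is non-decreasing in the direction $n_\alpha$ whenever $|\alpha| \le \tfrac{5\pi}{12}$}.
\end{equation}
Fix $t > w(x)$. We first find an interior disk for the set $\{w \le t\}$.

\begin{lemma} \label{lem:disk}
There exists $z$ with $|z - x| = r$ such that $w \le t$ in $B_r(z)$.
\end{lemma}

\begin{proof}
Suppose not. We rotate a disk about $x$ until it meets $\{w > t\}$ on both sides. For $\alpha \in I = [-\frac{\pi}{4}, \frac{\pi}{4}]$, the diameter ending at $x$ divides $B_r(x - rn_\alpha)$ into the two open half-disks
\[
H_\alpha^\pm = \set{y \in B_r(x - rn_\alpha)}{\pm (y - x) \cdot n_\alpha^\perp > 0}.
\]
Let $I^\pm$ be the set of all $\alpha \in I$ such that $H_\alpha^\pm$ meets $\{w > t\}$. Both sets are open in $I$. By \eqref{eqn:cone}, we have $w \le w(x) < t$ in the quarter-disk
\[
\set{x - sn_\alpha}{0 \le s \le 2r, \ \alpha \in I}.
\]
This set contains all of the above diameters, so $I^+ \cup I^- = I$. It also contains $H_{\pi/4}^+$ and $H_{-\pi/4}^-$, so neither $I^+$ nor $I^-$ is all of $I$. As $I$ is connected, there exists $\alpha \in I^+ \cap I^-$. Choose $b^\pm \in H_\alpha^\pm$ with $w(b^\pm) > t$, and set
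\[
z = x - rn_\alpha \qquad \text{and} \qquad p = x + rn_\alpha.
\]

Consider the sets $P$ and $Q$ from Lemma \ref{lem:circles} for these $z$, $r$, and $t$. Then $b^\pm \in P$ and $x \in Q$. By statement \ref{itm:inner}, there is a path from $b^-$ to $b^+$ in $P \subseteq B_r(z)$. We complete it to a closed curve $\gamma$ with the segments $[b^+, p]$ and $[p, b^-]$. Because $p - z = 2rn_\alpha$ and $|b^\pm - z| < r$, the vectors $p - b^\pm$ form an angle of less than $\frac{\pi}{6}$ with $n_\alpha$, and hence of less than $\frac{5\pi}{12}$ with $e_1$. By \eqref{eqn:cone}, we have $w > t$ on both segments. Therefore, $\gamma$ does not meet $Q$.

The chord $[b^-, b^+]$ crosses the diameter, and $x$ lies strictly between the crossing point and $p$. So $x$ is an interior point of the triangle with vertices $b^-$, $b^+$, and $p$. We can deform our path into the chord within $B_r(z)$, which does not contain $x$. Hence $\gamma$ has winding number $\pm 1$ about $x$, and then also about every point of the component of $Q$ containing $x$. This component must lie in $\overline{B_{2r}(z)}$, because $\gamma$ does. But $\overline{B_{2r}(z)} \subseteq V$, so we have a contradiction to statement \ref{itm:outer}.
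\end{proof}

Now take $z$ from Lemma \ref{lem:disk} and define $\ell$ by \eqref{eqn:circles}. Replacing $(r, t)$ by $(2r, t + \log 2)$ does not change $\ell$. Thus Lemma \ref{lem:circles} shows that
\[
\set{y \in B_{2r}(z)}{\ell(y) < w(y)}
\]
is connected. This set contains $z$ and avoids $\partial B_r(z)$, where $w \le t = \ell$. So it is contained in $B_r(z)$, and we conclude that $w \le \max\{t, \ell\}$ in $B_{2r}(z)$. For $y \in B_r(x)$, we have $|y - z| \le r + |y - x| < 2r$, and therefore
\[
w(y) \le t + \log\left(1 + \frac{|y - x|}{r}\right) \le t + \frac{|y - x|}{r}.
\]
Letting $t \searrow w(x)$ gives the desired inequality.

Finally, suppose that a nowhere vanishing $F$ calibrates $w$ near a point $x_0$. After a rotation, the angle condition holds in some disk $B_{5r}(x_0)$ by continuity. The inequality then applies to all $x, y \in B_{r/2}(x_0)$, so $w$ is Lipschitz continuous there. This completes the proof of Proposition \ref{prp:local}, and with it the proof of Theorem \ref{thm:imcf}. \qed

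\section{Regularity up to the boundary} \label{sct:boundary}

As in \cite{Moser:22}, we prove Theorem \ref{thm:regularity} by means of an auxiliary solution of \eqref{eqn:imcf} that lies below $-\log|\nabla u|$ and agrees with it in $G$. Here we can write it down explicitly.

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
In view of Theorem \ref{thm:imcf}, it suffices to consider a point of $\Gamma$. We may assume that this point is $0$ and that $u(0) = 0$. Define $w$ and $F$ by \eqref{eqn:wF}, with the constant $\omega(0)$ in place of $\omega$, and rotate so that $F(0) = e_1$. Near $0$, the set $G$ then has the form $\{y_1 > g(y_2)\}$ for a Lipschitz function $g$ with $g(0) = 0$, and $(y_1, u(y))$ is a system of $C^1$-coordinates.

Let $V$ be the coordinate rectangle $\{|y_1| < 2\delta, \ |u| < \epsilon\}$. For $y, z \in V$, write $y \preceq z$ if $u(y) = u(z)$ and $y_1 \le z_1$. The level sets of $u$ in $V$ are graphs over $(-2\delta, 2\delta)$ tangent to $F$, and their slopes tend to $0$ as $V$ shrinks. If first $\delta$ and then $\epsilon$ is chosen small enough, we therefore have the following properties. (The second uses \eqref{eqn:orientation} at the point $0$.)
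\begin{enumerate}
\item \label{itm:order} If $x \in V$ and $y \preceq z$, then $(z - y) \cdot F(x) \ge \frac{1}{2}|z - y|$.
\item \label{itm:forward} If $y \in G$ and $y \preceq z$, then $z \in G$ and $w(y) \le w(z)$.
\item \label{itm:end} Every $y \in V$ with $y_1 = \delta$ belongs to $G$.
\end{enumerate}
For $x \in V$, define
\[
\tilde{w}(x) = \min\set{w(y)}{x \preceq y}.
\]
By \ref{itm:forward} and \ref{itm:end}, we need only consider points with $y_1 \le \max\{x_1, \delta\}$. So the minimum exists and $\tilde{w}$ is continuous. Moreover, $\tilde{w} \le w$, with equality in $\overline{G} \cap V$.

Fix $x \in V$ and $\xi \in \R^2$, and suppose that $\tilde{w}(x + s\xi) < \tilde{w}(x)$ along a sequence $s \searrow 0$. We claim that $\tilde{w}(x) = w(x)$ and $\xi \cdot F(x) \le 0$. For each such $s$, choose $y \succeq x + s\xi$ with $w(y) = \tilde{w}(x + s\xi)$, in such a way that these points stay in a compact subset of $V$. Let $y'$ be a point of $\{u = u(x)\}$ nearest to $y$. Since $u(y) - u(x) = O(s)$, we have $|y' - y| = O(s)$, and $y' \in V$ for small $s$. Lemma \ref{lem:cones} gives $w(y') \le w(y) < \tilde{w}(x)$, which is only possible if $y' \preceq x$. Using \ref{itm:order} twice, we obtain
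\[
0 \ge (y' - x) \cdot F(x) \ge (y' - y) \cdot F(x) + \tfrac{1}{2}|y - x - s\xi| + s\xi \cdot F(x).
\]
Hence $y \to x$, and so $\tilde{w}(x) = w(x)$. Then $y' \to x$ as well, and Lemma \ref{lem:cones} shows that $(y' - y) \cdot F(x) = o(s)$. Dividing by $s$, we see that $\xi \cdot F(x) \le 0$, as claimed.

It follows that $\tilde{w}$ satisfies the hypothesis of Lemma \ref{lem:monotone}, so $D\tilde{w} = F|D\tilde{w}|$. It also follows that in the open set $\{\tilde{w} < w\}$, the function $\tilde{w}$ is non-decreasing in every direction and thus locally constant. Therefore, $e^{\tilde{w} - w} F$ calibrates $\tilde{w}$ in $V$. By Proposition \ref{prp:local}, the function $\tilde{w}$ is Lipschitz continuous near $0$, and so is the restriction of $|\nabla u| = e^{-w}$ to $G \cup \Gamma$. The last statement of the theorem follows from the compactness of $\overline{U}$.
\end{proof}

\end{document}
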